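# Yamaguchi–Yau polynomiality by adding a quadratic form

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lei's theorem that the normalized Gromov–Witten potentials of the Calabi–Yau threefolds $Z_6$, $Z_8$, $Z_{10}$ are polynomials in the five Yamaguchi–Yau generators. Adding a quadratic form to the equation of the threefold gives a smooth Fano orbifold, and the threefold is a fixed component of a torus action on it. The ordinary Gromov–Witten theory of this orbifold replaces the theory of mixed spin $P$-fields. A projection operator removes the other fixed components, so their contributions are never computed.

## 1. Introduction

Let $\mathbf a$ be $(1,1,1,1,2)$, $(1,1,1,1,4)$ or $(1,1,1,2,5)$. Put $k=\sum a_i$ and $f=\sum x_i^{k/a_i}$. The hypersurface $Z=\{f=0\}\subset\mathbb P(\mathbf a)$ misses the orbifold points and is a smooth Calabi–Yau threefold. Its even cohomology is $\mathbb C[H]/(H^4)$, and its odd cohomology lies in the middle degree.

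Put $p_k=\int_ZH^3$, $r=k^k/\prod a_i^{a_i}$, $D=q\,d/dq$, and
$$I=\sum_{d\ge0}q^d\frac{\prod_{m=1}^{kd}(kH+mz)}{\prod_i\prod_{m=1}^{a_id}(a_iH+mz)}=I_0+I_1\frac Hz+\cdots .$$
Define
$$Q=qe^{I_1/I_0},\quad I_{11}=1+D\frac{I_1}{I_0},\quad A=\frac{DI_{11}}{I_{11}},\quad B_m=\frac{D^mI_0}{I_0},\quad B=B_1,\quad Y=\frac1{1-rq}.$$
For $2g-2+n>0$, set
$$P_{g,n}=\frac{(p_kY)^{g-1}I_{11}^n}{I_0^{2g-2}}\sum_{d\ge0}Q^d\langle H,\dots,H\rangle^Z_{g,n,d}.$$
The sum equals $(Q\,d/dQ)^nF_g$, where $F_g$ is the genus $g$ potential including its classical terms.

**Theorem 1.** *For all $g,n$ with $2g-2+n>0$,*
$$P_{g,n}\in\mathcal R:=\mathbb Q[A,B,B_2,B_3,Y].$$

### Previous work

The statement was predicted by Yamaguchi and Yau [YY]. Chang, Guo and Li [CGL] proved its analogue for the quintic using $N$-mixed spin $P$-fields (MSP fields) [CGLL]. Guo, Janda and Ruan [GJR] treated the quintic by logarithmic gauged linear sigma models. Theorem 1 is due to Lei [Lei], who extended the MSP method.

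Recently Chang, Guo, You and Zhang [CGYZ] used MSP theory with $N=1$ to prove the conifold gap. Their argument also gives finite generation for these threefolds, in the larger differential $\mathbb Q(q)$-algebra generated by $I_0^{\pm1}$ and $I_{11}^{\pm1}$.

The MSP proof of Theorem 1 has three substantial parts besides its graph sums:

1. The foundations: the moduli of fields, properness, the cosection-localized virtual class, and the vanishing of irregular graphs.
2. A degree bound for the "$[0,1]$ theory", proved by separating off the Landau–Ginzburg contributions.
3. The computation of the $R$-matrix at the isolated fixed points, by quantum Riemann–Roch and oscillatory integrals.

### What is new

Our proof needs none of these three parts. It rests on two ideas.

First, we use ordinary stable maps to the smooth Fano orbifold
$$X=\Big\{f(x)+\sum y_\alpha y_{\alpha+N/2}=0\Big\}.$$
No new moduli space is required, and the degree bound is just the virtual dimension formula.

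Second, we project onto the summand belonging to $Z$. The projector is determined by a differential equation, which shows that its coefficients are rational functions of bounded growth. Nothing has to be known about the theory at the other fixed points.

Several ingredients come from elsewhere. The use of $N\gg0$ torus weights proportional to roots of unity, the frame $h_j$ of §4, and the closing induction over stable graphs follow [CGL]. Section 3 is Givental's localization argument [Gi], in the form that [CGT] gives for toric bundles; we prove the version we need. The operator $U$ of §5 is Kato's intertwiner of two projections [Ka]. Adding a quadratic form is suggested by Knörrer periodicity [Kn]. Other ways of using torus actions on auxiliary targets to study hypersurfaces appear in [FL] and [Gu].

We use the following standard results:

- the axioms of orbifold Gromov–Witten theory and its twisted version [AGV, Ts];
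- virtual localization [GP, Liu];
- two divisor relations for $\psi$-classes [LP, KM], recalled where they are used;
- the genus zero mirror theorem, stated as (4) below.

No result from MSP theory is used.

## 2. The Fano orbifold

Let $N\ge8$ be a power of $2$, and let $b=k/2$. Take new variables $y_\alpha$, $\alpha\in\mathbb Z/N$, of weight $b$, and set
$$X=\Big\{f(x)+\sum_{\alpha=1}^{N/2}y_\alpha y_{\alpha+N/2}=0\Big\}\subset\mathbb P(\mathbf a,b,\dots,b).$$
The affine cone has an isolated singularity, so $X$ is a smooth proper Deligne–Mumford stack. It has dimension $N+3$, and $-K_X=\mathcal O(Nb)$. Its isotropy groups lie in $\mu_b$, so curve degrees $d$ lie in $\frac1b\mathbb Z$. We put $s=q^{1/b}$ and work over $\mathbb C[[s]]$.

The torus $T=(\mathbb C^*)^{N/2}$ acts by scaling $y_\alpha$ and $y_{\alpha+N/2}$ inversely. The fixed locus $X^T$ consists of $Z$ and the $N$ coordinate points of the variables $y_\alpha$, each a copy of $B\mu_b$. Let $p=c_1^T(\mathcal O(1))$, normalized by $p|_Z=H$. The divisor $y_\alpha=0$ has class $bp+\lambda_\alpha$, where the equivariant parameters satisfy $\lambda_{\alpha+N/2}=-\lambda_\alpha$. These $N$ divisors cut out $Z$ transversally.

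### The state space

All cohomological degrees are complex degrees, shifted by age. Koszul signs are suppressed. The equivariant Chen–Ruan cohomology of $X$ is free over $\mathbb C[\lambda]$, with a perfect pairing $(\ ,\ )$. Choose a homogeneous basis $\phi_\mu$, with dual basis $\phi^\mu$.

Write $\zeta^x=\exp(2\pi\sqrt{-1}\,x/N)$, and specialize
$$\lambda_\alpha=\zeta^{\alpha+1/2},\qquad\text{so that}\qquad\prod_\alpha(x+\lambda_\alpha)=1+x^N.$$
Since $N$ is a power of $2$, the numbers $\lambda_1,\dots,\lambda_{N/2}$ are linearly independent over $\mathbb Q$. Thus no nonzero torus weight specializes to zero, and localization remains valid. The specialized cohomology is the orthogonal sum
$$V=H^*(Z)\oplus V',$$
where $V'$ is the Chen–Ruan cohomology of the $N$ points. The orthogonal projection $\mathrm{pr}$ onto $H^*(Z)$ is multiplication by $1+(bp)^N$.

### Genus zero

Correlators are summed over degrees with weight $q^d$, and $\psi$-classes are those of the coarse curve. Define operators $L$ and $W$ by
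$$(u,L(z)v)=(u,v)+\Big\langle\frac u{z-\psi},v\Big\rangle_{0,2},\qquad (u,W(z,w)v)=\Big\langle\frac u{z-\psi},\frac v{w-\psi}\Big\rangle_{0,2}.\tag{1}$$
Write $*$ for the adjoint, and put $M^\dagger(z)=M(-z)^*$.

In genus zero, $\psi_1+\psi_2$ is the sum of the boundary divisors that separate the two markings [LP]. By the splitting axiom this gives the standard identities
$$(z+w)W(z,w)=L(z)L(w)^*-1,\qquad L^\dagger=L^{-1}.\tag{2}$$
Let $C$ be small quantum multiplication by $p$. The quantum differential equation is
$$\theta\circ L=L\circ\nabla,\qquad\text{where }\theta=zD+p,\quad\nabla=zD+C.\tag{3}$$

Every weight of the ambient space divides $k$, so $\mathcal O(k)$ is pulled back from the coarse space and is convex. The equivariant mirror theorem for convex hypersurfaces in toric stacks [CCIT1, CCIT2, CCK] therefore gives
$$L(z)1=\sum_{d\in\frac1b\mathbb Z_{\ge0}}q^d\,\frac{\prod_{m=1}^{kd}(kp+mz)}{\prod_i\prod_{\substack{0<m\le a_id\\ m-a_id\in\mathbb Z}}(a_ip+mz)\ \prod_{m=1}^{bd}\big(1+(bp+mz)^N\big)}\ \mathbf 1_d.\tag{4}$$
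Here $\mathbf 1_d$ is the unit of the sector determined by $d$ modulo $\mathbb Z$. It lies in $V'$ when $d\notin\mathbb Z$. There is no mirror map, because the right side is $1+O(z^{-N})$.

**Lemma 2.** *The operator*
$$\epsilon=Y\big((1+(bC)^N)^b-rq\big)$$
*is a self-adjoint idempotent. It satisfies $C^4\epsilon=0$ and $\epsilon\equiv\mathrm{pr}\pmod s$.*

*Proof.* Cancelling common factors gives
$$\frac{\prod_{m=0}^{k-1}(kx-mz)}{\prod_i\prod_{m=0}^{a_i-1}(a_ix-mz)}=\frac{r\prod_{j=1}^4(x-\nu_jz)}{x^4},\tag{5}$$
where $(k\nu_j)$ is $(1,2,4,5)$, $(1,3,5,7)$ or $(1,3,7,9)$ for $k=6,8,10$ respectively. The set $\{\nu_j\}$ is invariant under $\nu\mapsto1-\nu$. We claim that
$$\Big[\theta^4\prod_{m=0}^{b-1}\big(1+(b\theta-mz)^N\big)-rq\prod_j(\theta+\nu_jz)\Big]L(z)1=0.$$
For $d\ge1$, the coefficient of $q^d$ vanishes by (5) with $x=p+dz$. For $0\le d<1$, the factor with $m=bd$ acts as $\mathrm{pr}$. This kills $\mathbf 1_d$ when $d>0$, and it kills $p^4$ when $d=0$.

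Now apply (3) and set $z=0$. We obtain $C^4\epsilon1=0$, and so $C^4\epsilon=0$ by associativity. As a polynomial in $C$, the operator $1-\epsilon$ is divisible by $C^4$. Hence $(1-\epsilon)\epsilon=0$. The remaining assertions hold because $C$ is self-adjoint and $C\equiv p\pmod s$. ∎

## 3. Localization

### Graph sums

Let $\Omega$ be a family of $S_n$-equivariant maps $\Omega_{g,n}:V^{\otimes n}\to H^*(\overline M_{g,n})[[s]]$. We allow inputs in $V[[z]]$: the variable $z$ in the $i$-th slot acts as $-\bar\psi_i$, where $\bar\psi_i$ is the cotangent class on $\overline M_{g,n}$. We identify operators with bivectors using the pairing.

Let $\Phi(z)$ be an operator-valued power series with $\Phi^\dagger=\Phi^{-1}$. Define $(\Omega\cdot\Phi)_{g,n}(x_1,\dots,x_n)$ as a sum over stable graphs $\Gamma$ of type $(g,n)$. Place

- $\Omega$ at each vertex,
- $\Phi x_i$ on the $i$-th leg,
- $E_\Phi=\dfrac{\Phi(z)\Phi(w)^*-1}{z+w}$ on each edge.

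Then push forward by the gluing map and divide by $|\mathrm{Aut}\,\Gamma|$. This is Givental's action without translation; see [PPZ, §2]. It satisfies
$$(\Omega\cdot\Phi)\cdot U=\Omega\cdot(\Phi U).\tag{6}$$
Indeed, $E_{\Phi U}=E_\Phi+\Phi(z)E_U\Phi(w)^*$, so both sides are the same sum over graphs with two kinds of edges.

Let $\Omega^X$ denote the Gromov–Witten classes of $X$.

### The local theory

By localization, each $s$-coefficient of $L$ and $W$ is a rational function. From now on we expand these functions at $z=0$ and $w=0$. Write $[\ ]_+$ for the part with no negative powers of either variable. Put
$$t(z)=[z(L(z)1-1)]_+,$$
which is divisible by $s$.

Let $\mathcal N$ be the normal bundle of $X^T$, and let $R\Gamma(\mathcal N)$ be its index bundle on the moduli of stable maps to $X^T$. For $x_i\in V[[z]]$, define
$$\{x_1,\dots,x_n\}_g=\sum_{d,m}\frac{q^d}{m!}\,\mathrm{st}_*\bigg(\prod_{i=1}^nx_i(-\psi_i)\prod_{j=n+1}^{n+m}t(-\psi_j)\cap\frac{[\overline M_{g,n+m}(X^T,d)]^{\rm vir}}{e_T(R\Gamma(\mathcal N))}\bigg).\tag{7}$$
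Here $\mathrm{st}$ is the map to $\overline M_{g,n}$, and evaluation pullbacks are understood. Let $\Omega^{\rm loc}$ be the family obtained by taking the $x_i$ independent of $z$.

Replacing $\mathrm{st}_*$ by integration defines correlators $\langle\ ,\ \rangle_{0,2}^{\rm loc}$. These define $L_{\rm loc}$ and $W_{\rm loc}$ as in (1), and (2) holds for them by the same argument. Their $s$-coefficients are polynomials in $1/z$ and $1/w$, because the $\psi$-classes in (7) are nilpotent. Since domain curves are connected, the local theory is a direct sum of a theory on $H^*(Z)$ and a theory on $V'$.

**Proposition 3.** *The operator $\Phi=L_{\rm loc}^{-1}L$ has no negative powers of $z$. It satisfies $\Phi^\dagger=\Phi^{-1}$ and*
$$\Omega^X=\Omega^{\rm loc}\cdot\Phi.$$

*Proof.* **Step 1: cutting fixed maps.** Call an irreducible component of a $T$-fixed stable map *fixed* if it maps into $X^T$, and *moving* otherwise. A moving component is rational and has at most two special points, at which its tangent weights are nonzero. A *cluster* is a connected component of the union of the fixed components.

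Consider a node joining a cluster to a moving component. Its smoothing has nonzero weight. So the node persists in fixed deformations, and its smoothing line belongs to the virtual normal bundle. Cut the curve at any set of such nodes. By the splitting axiom, the localization contribution is the product of the localization contributions of the pieces, with
$$\frac{\sum_\mu\phi_\mu\otimes\phi^\mu}{-\psi'-\psi''}\tag{8}$$
inserted at each cut. This also holds at an orbifold node of order $l$. There the diagonal of the rigidified inertia stack is $1/l$ times the numerator of (8), and the Euler class of the smoothing line is $1/l$ times the denominator.

A piece that is a cluster contributes the twisted virtual class in (7). The other pieces will be trees of rational curves, whose contributions we sum without evaluating them.

Localize a correlator with an insertion $1/(z-\psi)$. If that marking lies on a fixed component, $\psi$ is nilpotent and only negative powers of $z$ occur. If it lies on a moving component, $\psi$ is invertible and only nonnegative powers occur. Consequently, trees attached through moving components give the following total insertions on the clusters, with the factors (8) included:

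- Unmarked trees attached at one point give $t(z)$, by the string equation.
- Trees attached at one point and carrying one marking with insertion $v$ give $[Lv]_+-v$. Including the case where the marking lies on the cluster itself gives $[Lv]_+$.
- Unmarked trees attached at two points give $[W]_+$.

**Step 2: regularity.** Put $\ell=[Lv]_+$. The negative part of $(u,Lv)$ comes from fixed maps whose first marking lies on a cluster. Cutting out that cluster gives
$$(u,Lv-\ell)=\Big\langle\frac u{z-\psi},\ell(-\psi)\Big\rangle^{\rm loc}_{0,2}.$$
Thus $Lv-\ell$ is the coefficient of $w^{-1}$ in
$$W_{\rm loc}(z,w)\ell(-w)=\frac{L_{\rm loc}(z)L_{\rm loc}(-w)^{-1}-1}{z+w}\,\ell(-w).$$
Expand $1/(z+w)$ in powers of $z/w$. For any Laurent series $y$, the coefficient of $w^{-1}$ in $y(-w)/(z+w)$ is $[y(z)]_+$. Therefore
$$Lv=L_{\rm loc}[L_{\rm loc}^{-1}\ell]_+,$$
so $\Phi$ has no negative powers. The identity $\Phi^\dagger=\Phi^{-1}$ follows from (2).

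**Step 3: the graph sum.** Let $2g-2+n>0$. Stabilizing the domain of a fixed map contracts every moving component. Cut out those clusters that are not entirely contracted. The remaining pieces are trees of the three kinds listed in Step 1.

The chosen clusters, the trees attached at two points, and the markings form a stable graph. Conversely, every gluing of such pieces along a stable graph arises in this way. Hence $\Omega^X_{g,n}(v_1,\dots,v_n)$ is the stable graph sum with (7) at the vertices, $[Lv_i]_+$ on the legs, and $[W]_+$ on the edges.

It remains to replace $\psi$ by $\bar\psi$. In (7), the class $\psi_i-\mathrm{st}^*\bar\psi_i$ is the virtual divisor where marking $i$ lies on a genus zero tail carrying none of the other first $n$ markings [KM]. By splitting, an insertion $u\psi^{m+1}$ may therefore be replaced by
$$u\psi^m\bar\psi+\sum_\mu\langle u\psi^m,\phi_\mu\rangle^{\rm loc}_{0,2}\,\phi^\mu.$$
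Iterating, and using $L_{\rm loc}^\dagger=L_{\rm loc}^{-1}$, we get
$$\{x_1,\dots,x_n\}_g=\Omega^{\rm loc}_{g,n}\big([L_{\rm loc}^{-1}x_1]_+,\dots,[L_{\rm loc}^{-1}x_n]_+\big).$$

Since $L_{\rm loc}^{-1}$ has no positive powers of $z$, we have $[L_{\rm loc}^{-1}[y]_+]_+=[L_{\rm loc}^{-1}y]_+$ for every $y$. So the legs become $\Phi v_i$. The edges become the nonnegative part of
$$L_{\rm loc}(z)^{-1}\,W\,\big(L_{\rm loc}(w)^{-1}\big)^*=E_\Phi+L_{\rm loc}(z)^{-1}\,W_{\rm loc}\,\big(L_{\rm loc}(w)^{-1}\big)^*,$$
where the equality follows from (2). The last term has only negative powers, so the edges become $E_\Phi$. ∎

## 4. The summand belonging to $Z$

Let $\Omega^Z$ and $\star$ be the Gromov–Witten classes and the quantum product of $Z$, with Novikov variable $Q$. Put
$$\nabla_Z=zD+I_{11}H\star,\qquad L_Z=L_{\rm loc}|_{H^*(Z)}.$$
In this section $z$ has degree $1$ and $q$ has degree $0$.

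**Lemma 4.**

(a) *For $n<N$, we have $\Omega^{\rm loc}_{g,n}=I_0^{2-2g-n}\,\Omega^Z_{g,n}$ on the summand $H^*(Z)$.*

(b) *The operator $L_Z$ is homogeneous of degree $0$, and $\theta L_Z=L_Z\nabla_Z$.*

(c) *We have $I=I_0L_Z1$ and $\mathrm{pr}\,\Phi(0)1=I_0$.*

*Proof.* By (4), $\mathrm{pr}\,L1$ is $I$ plus terms of degree at least $N$. Hence
$$t(-\psi)|_Z=(1-I_0)\psi+I_1H+(\text{terms of degree}\ge N+1).$$
Since $\prod(x+\lambda_\alpha)=1+x^N$, the Euler class in (7) is $1$ plus terms of degree at least $N$. The space $\overline M_{g,n+m}(Z,d)$ has virtual dimension $n+m$, and the $m$ insertions of $t$ already use degree $m$. So for $n<N$, all the higher terms contribute zero.

Now apply the dilaton equation. Summing over the insertions of $(1-I_0)\psi$ multiplies a term with $j$ insertions of $I_1H$ by $I_0^{-(2g-2+n+j)}$. What remains is $I_0^{2-2g-n}$ times the theory of $Z$ shifted to the point $(I_1/I_0)H$. The divisor equation gives (a).

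The same calculation for $(g,n)=(0,2)$ shows that $L_Z$ is the usual fundamental solution for $Z$ at that point. The dimension constraint and the quantum differential equation of $Z$ give (b).

Finally, $\mathrm{pr}\,\Phi1=L_Z^{-1}\mathrm{pr}\,L1$ has no negative powers of $z$. Its degree zero part $L_Z^{-1}I$ is therefore a scalar, which must be $I_0$. Its other parts have degree at least $N$, so they vanish at $z=0$. This proves (c). ∎

Define $h_j=(I_{11}H\star)^jI_0$. Then $h_4=0$, and for $0\le j\le3$ we have $h_j=u_jH^j$ with $u_j\in1+q\mathbb Q[[q]]$. Putting $\gamma_j=D\log u_j$, we get
$$\nabla_Zh_j=h_{j+1}+z\gamma_jh_j,\qquad\gamma_0=B,\quad\gamma_1=A+B.\tag{9}$$

The next lemma is classical (see [YY]). We include its proof.

**Lemma 5.** *We have $(h_i,h_j)=p_kY\delta_{i+j,3}$ and $\gamma_j\in\mathcal R$. The ring $\mathcal R$ is closed under $D$.*

*Proof.* By self-adjointness, $\kappa=(h_j,h_{3-j})$ does not depend on $j$. Thus
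$$\gamma_0+\gamma_3=\gamma_1+\gamma_2=D\log\kappa.$$

By (5), we have $\theta^4I=rq\prod(\theta+\nu_jz)I$. By Lemma 4, the same equation holds with $\nabla_Z$ and $h_0$ in place of $\theta$ and $I$. Set $z=1$. The vectors $\nabla_Z^jh_0$ for $j\le3$ form a basis, so exactly one monic operator of order four annihilates $h_0$. Comparing with (9) gives
$$(D-\gamma_3)(D-\gamma_2)(D-\gamma_1)(D-\gamma_0)=D^4-(Y-1)(2D^3+\sigma_2D^2+\sigma_3D+\sigma_4),\tag{10}$$
where $\sigma_i\in\mathbb Q$ are the elementary symmetric functions of the $\nu_j$.

The coefficient of $D^3$ gives $D\log\kappa=Y-1=D\log Y$. So $\kappa=p_kY$, and all $\gamma_j$ lie in $\mathcal R$.

The left side of (10) kills $I_0$, so $B_4\in\mathcal R$. Hence $DB_m=B_{m+1}-BB_m\in\mathcal R$ for $m\le3$. Also $DY=Y^2-Y$. The coefficient of $D^2$ in (10) gives
$$3D\gamma_0+2D\gamma_1+D\gamma_2=\sum_{i<j}\gamma_i\gamma_j+\sigma_2(Y-1).$$
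The left side equals $DA+4DB+DY$, so $DA\in\mathcal R$. ∎

In particular $P_{0,3}=(h_1,h_2)/(p_kY)=1$. Differentiating the definition of $P_{g,n}$ gives
$$P_{g,n+1}=\big(D-nA-(g-1)(Y-1-2B)\big)P_{g,n}.\tag{11}$$
This proves Theorem 1 in genus zero. It remains to treat $P_{1,1}$ and $P_{g,0}$ for $g\ge2$.

## 5. Splitting off $Z$

### Weights

We need to measure growth at $s=\infty$. Let $K=\mathbb C[s,Y]$. For $c\in K$, put $\operatorname{wt}c=N\deg_sc$, where $\deg_s$ is the degree as a rational function. So $\operatorname{wt}q=Nb$ and $\operatorname{wt}Y=-Nb$. Set
$$K_0=\{c\in K:\operatorname{wt}c\le0\},\qquad\mathcal S=K_0[A,B,B_2,B_3]\subset\mathbb C[[s]].$$
The derivation $D$ preserves $K$ and does not raise weights. By Lemma 5, the ring $\mathcal S\supset\mathcal R$ is closed under $D$.

For vectors with coefficients in $K$, put
$$\operatorname{wt}\Big(\sum c_{\mu m}\phi_\mu z^m\Big)=\sup_{\mu,m}\,(\operatorname{wt}c_{\mu m}+\deg\phi_\mu+m),$$
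and define the weight of a tensor in the same way. An operator *has weight $\le m$* if it preserves $(V\otimes K)[[z]]$ and raises weights by at most $m$.

Since $X$ is proper, its invariants before specialization are polynomials in $\lambda$. Take a genus $g$ invariant of degree $d=j/b$, with $n$ insertions whose total degree, including cotangent classes, is $\delta$. By the virtual dimension formula, it is a homogeneous polynomial of degree $\delta-N(1-g)-n-Nj$. It vanishes if this number is negative. Hence, for inputs with coefficients in $K$, the following integral lies in $K$ and satisfies
$$\operatorname{wt}\int_{\overline M_{g,n}}\Omega^X_{g,n}(x_1,\dots,x_n)\le N(g-1)-n+\sum_i\operatorname{wt}x_i.\tag{12}$$
For the same reason, $\sum\phi_\mu\otimes\phi^\mu$ has weight $\le N+3$ and $C$ has weight $\le1$. It follows that $\epsilon$ has weight $\le0$.

### The projector

Define
$$\Pi=\Phi^{-1}\,\mathrm{pr}\,\Phi=L^{-1}\,\mathrm{pr}\,L.$$
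The first expression shows that $\Pi=\sum_{m\ge0}\Pi_mz^m$ is a power series with $\Pi^2=\Pi=\Pi^\dagger$. The second, together with (3), shows that $\Pi$ commutes with $\nabla$.

**Lemma 6.** *We have $\Pi_0=\epsilon$, and $\Pi$ has weight $\le0$.*

*Proof.* The equation $[\nabla,\Pi]=0$ says that
$$[C,\Pi_0]=0,\qquad[C,\Pi_m]=-D\Pi_{m-1}\quad(m\ge1).$$
So $\Pi_0$ and $\epsilon$ are commuting idempotents, and their difference equals its own cube. Both reduce to $\mathrm{pr}$ modulo $s$. Hence they are equal.

We show by induction that $\Pi_m$ has weight $\le-m$, treating its four blocks with respect to $\epsilon$. For $m\ge1$, the equation $\Pi^2=\Pi$ gives
$$(1-\epsilon)\Pi_m(1-\epsilon)-\epsilon\Pi_m\epsilon=\sum_{0<i<m}\Pi_i\Pi_{m-i}.$$
This handles the two diagonal blocks.

For the other two, write $1-\epsilon=CC'$, where $C'$ is $Y$ times a polynomial in $C$ of degree $Nb-1$ with constant coefficients. Then $C'$ has weight $\le-1$. The block $M=(1-\epsilon)\Pi_m\epsilon$ satisfies
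$$CM-MC=M',\qquad M'=-(1-\epsilon)(D\Pi_{m-1})\epsilon.$$
Therefore $M=C'M'+C'MC$. Since $MC^4=0$, iteration gives
$$M=\sum_{i=0}^3(C')^{i+1}M'C^i,$$
which has weight $\le-m$. The block $\epsilon\Pi_m(1-\epsilon)$ is treated in the same way, with left and right exchanged. ∎

Following [Ka, Ch. I, §4.6], put
$$G=\Pi\epsilon+(1-\Pi)(1-\epsilon),\qquad U=G\,(G^\dagger G)^{-1/2}.$$
Here $G=1+O(z)$, and the inverse square root is the binomial series. We have $G\epsilon=\Pi G$, so $G^\dagger G$ commutes with $\epsilon$. Thus
$$U(0)=1,\qquad U^\dagger=U^{-1},\qquad U\epsilon=\Pi U.$$
Both $U$ and $U^{-1}$ are $z$-adic limits of polynomials in $\Pi$ and $\epsilon$, so both have weight $\le0$.

Set $\Psi=\Phi U$. Proposition 3 and (6) give
$$\Omega^X\cdot U=\Omega^{\rm loc}\cdot\Psi,\qquad\Psi\epsilon=\mathrm{pr}\,\Psi.\tag{13}$$
The left side of the first equation is controlled by (12). To control the right side, we need only the restriction of $\Psi$ to the image of $\epsilon$.

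### A cyclic symmetry

Cyclic permutation of the $y_\alpha$ preserves $X$, normalizes $T$, and fixes $Z$ pointwise. Let $\sigma$ be the induced map on equivariant cohomology, oriented so that $\sigma\lambda_\alpha=\lambda_{\alpha-1}$. The map $\rho=\zeta^{\deg}\sigma$ respects our specialization of $\lambda$, so it descends to $V$. On $H^*(Z)$ it acts as $\zeta^{\deg}$. Extend it to series by $z\mapsto\zeta z$ and $s\mapsto s$.

Before specialization, $L$ commutes with $\sigma$ and is homogeneous of degree $0$ when $\deg z=1$ and $\deg s=N$. So $L$ commutes with $\rho$, and likewise $\rho\nabla=\zeta\nabla\rho$. The operators $\mathrm{pr}$ and $L_Z$ also commute with $\rho$. Hence so do $\Pi$, $\epsilon$, $U$, and $\mathrm{pr}\,\Psi=L_Z^{-1}\mathrm{pr}\,LU$. All these operators preserve parity.

### The entries of $\Psi$

Put $e_j=C^j\epsilon1$. Then $\operatorname{wt}e_j\le j$, $\rho e_j=\zeta^je_j$, and $e_4=0$.

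The operator $\nabla'=U^{-1}\nabla U$ commutes with $\epsilon$, has weight $\le1$, and reduces to $C$ at $z=0$. By (3) and Lemma 4(b),
$$\nabla_Z\Psi=\Psi\nabla'\quad\text{on the image of }\epsilon.\tag{14}$$
Lemma 4(c) gives $\Psi(0)e_0=h_0$, and then (14) gives $\Psi(0)e_j=h_j$. Since $\Psi(0)$ is an isometry, $e_0,\dots,e_3$ form a $\mathbb C[[s]]$-basis of the even part of the image of $\epsilon$, and
$$(e_i,e_j)=p_kY\delta_{i+j,3}.\tag{15}$$

**Lemma 7.** *Modulo $z^{N-3}$, we have $\Psi e_0\equiv h_0$, and each $\Psi e_j$ is an $\mathcal S[z]$-linear combination of $h_0,\dots,h_3$.*

*Proof.* The vector $\Psi e_0$ is even and $\rho$-invariant. So it involves only monomials $z^mH^i$ with $m+i\equiv0\pmod N$. This proves the first claim.

In the same way, $\nabla'e_j$ involves only monomials $z^me_i$ with $m+i\equiv j+1\pmod N$. Hence
$$\nabla'e_j\equiv e_{j+1}+\sum_{i\le j}c_{ij}\,z^{j+1-i}e_i\pmod{z^{N-3}}.$$
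Pairing with $e_{3-i}$ and using (15) shows that $c_{ij}\in K$, because $Y^{-1}\in K$.

The terms on the right carry distinct powers of $z$, so each has weight at most $\operatorname{wt}(\nabla'e_j)$. Since $e_j=C^{j-i}e_i$, we get
$$\operatorname{wt}c_{ij}+(j+1-i)+\operatorname{wt}e_i\ \le\ \operatorname{wt}e_j+1\ \le\ \operatorname{wt}e_i+(j-i)+1.$$
Therefore $c_{ij}\in K_0$. By (14),
$$\Psi e_{j+1}\equiv\nabla_Z\Psi e_j-\sum_{i\le j}c_{ij}\,z^{j+1-i}\,\Psi e_i.$$
The lemma follows by induction on $j$, using (9) and $D\mathcal S\subset\mathcal S$. ∎

## 6. Proof of Theorem 1

Let $g\ge1$, and assume the theorem in all lower genera. Choose $N$ to be a power of $2$ with $N\ge3g+3$. Put $x=e_1$ if $g=1$, and $x=-ze_0$ if $g\ge2$. By (13),
$$\Theta:=\int_{\overline M_{g,1}}(\Omega^X\cdot U)_{g,1}(x)=\int_{\overline M_{g,1}}(\Omega^{\rm loc}\cdot\Psi)_{g,1}(x).\tag{16}$$

Consider a stable graph of type $(g,1)$ with $m$ edges. Its vertex genera $g_v$ and valences $n_v$ satisfy
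$$\sum_v(g_v-1)=g-1-m,\qquad\sum_vn_v=2m+1,\qquad n_v\le2g+1<N.$$
Only terms of total $\bar\psi$-degree at most $3g-2\le N-5$ can contribute.

**The left side of (16).** The leg has weight $\le1$, and each edge $E_U$ has weight $\le N+2$. By (12), each graph contributes an element of $K$ of weight at most
$$N(g-1-m)-(2m+1)+(N+2)m+1=N(g-1).$$
Since $\operatorname{wt}Y=-Nb$, it follows that
$$Y^{g-1}\Theta\in K_0.\tag{17}$$

**Edges on the right side.** By (13) and its adjoint,
$$\mathrm{pr}\,\Psi(z)\Psi(w)^*=\Psi(z)\,\epsilon\,\Psi(w)^*=\Psi(z)\Psi(w)^*\,\mathrm{pr}.$$
So $E_\Psi$ has no component joining $H^*(Z)$ to $V'$. The leg $\Psi x$ lies in $H^*(Z)$, and the graph is connected. Therefore *every vertex carries the theory of $Z$*.

By (15), the component of $E_\Psi$ on the even cohomology of $Z$ is
$$\frac1{p_kY}\cdot\frac{\sum_j\big(\Psi(z)e_j\otimes\Psi(w)e_{3-j}-h_j\otimes h_{3-j}\big)}{z+w}.$$
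By Lemma 7, its coefficients in the basis $h_i\otimes h_j$ lie in $Y^{-1}\mathcal S$, through total degree $N-5$ in $z$ and $w$.

On the odd cohomology of $Z$, the operator $\rho$ is a scalar, so $\Psi$ is a series in $z^N$ there. The odd component of $E_\Psi$ therefore begins in degree at least $N-1$ and does not contribute.

**Vertices on the right side.** We claim that for $g'<g$ and $1\le n<N$,
$$\int_{\overline M_{g',n}}\Omega^{\rm loc}_{g',n}(h_{j_1},\dots,h_{j_n})\prod_i\bar\psi_i^{m_i}\ \in\ Y^{1-g'}\mathcal R.\tag{18}$$

By Lemma 4(a), the integral vanishes unless $\sum(j_i+m_i)=n$. So either every insertion is $h_1$, or some insertion is $h_0$ or $h_0\bar\psi$.

In the first case, the integral is $(p_kY)^{1-g'}P_{g',n}$, and the induction hypothesis applies.

In the second case, the string or dilaton equation removes that insertion, since $h_0=I_0$ cancels one factor $I_0^{-1}$ in Lemma 4(a). This reduces $n$ unless $(g',n)$ is $(0,3)$ or $(1,1)$. In those two cases we compute directly:
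$$\Omega^{\rm loc}_{0,3}(h_0,h_i,h_j)=p_kY\delta_{i+j,3},\qquad\int_{\overline M_{1,1}}\Omega^{\rm loc}_{1,1}(h_0)\,\bar\psi=\frac{\chi(Z)}{24}.$$
This proves (18).

**Conclusion.** In a stable graph of type $(g,1)$ with $m\ge1$ edges, every vertex has genus less than $g$. By Lemma 7 and the two preceding steps, such a graph contributes to the right side of (16) an element of
$$Y^{\sum_v(1-g_v)-m}\,\mathcal S=Y^{1-g}\mathcal S.$$

It remains to evaluate the graph with no edges.

- If $g\ge2$, the leg is $h_0\bar\psi$ by Lemma 7. The contribution is $(2g-2)(p_kY)^{1-g}P_{g,0}$, by the dilaton equation.
- If $g=1$, the leg is $h_1+z(B-c_{00})h_0$, by the proof of Lemma 7. The contribution is $P_{1,1}-(B-c_{00})\chi(Z)/24$.

Write $P$ for $P_{g,0}$ or $P_{1,1}$ respectively. Comparing with (17) shows that
$$P\in\mathcal S=K_0[A,B,B_2,B_3].$$

Finally we descend to $\mathcal R$. The series $P,A,B,B_2,B_3,Y$ all lie in $\mathbb Q[[q]]$. Average a polynomial expression for $P$ over the substitutions $s\mapsto\omega s$ with $\omega^b=1$. Its coefficients become rational functions of $q$ that are bounded at infinity and have no pole except at $q=1/r$. Such functions are polynomials in $Y$. Hence $P\in\mathbb C[A,B,B_2,B_3,Y]$. Applying a $\mathbb Q$-linear retraction $\mathbb C\to\mathbb Q$ to the coefficients gives $P\in\mathcal R$.

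By (11) and Lemma 5, $P_{g,n}\in\mathcal R$ for every $n$ with $2g-2+n>0$. This completes the induction. ∎
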